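\documentclass[a4paper, 12pt]{scrartcl}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\density}{\mathrm D}
\newcommand{\tube}{\mathcal T}
\newcommand{\smax}{{\bar s}}

\title{A Smaller Density Gap for Pinwheel Scheduling with Long Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In pinwheel scheduling, one task is performed per day, and task $i$ must recur within every $a_i$ days. Kawamura proved that this is possible whenever the density $\sum_i 1/a_i$ is at most $5/6$. If all periods are at least $m$, the threshold tends to $1$, and Fetik has shown that its distance from $1$ lies between $(\log m)^{1-o(1)}/m$ and $O((\log m)^3/m)$. We lower the upper bound to $O((\log m)^{8/3}\log\log m/m)$. The proof turns a fractional schedule into an integral one in rounds, using random choices that are correlated so that most of the rounding error cancels. For periods between $m$ and $m+\sqrt m$, an elementary construction gives the bound $(\frac12\log_2 m+9)/m$, which is optimal up to a factor $O((\log\log\log m)^2)$.
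\end{abstract}

\section{Introduction}

A server that handles one client per day must return to each client before that client has waited too long. \emph{Pinwheel scheduling} (PS)~\cite{HMRTV89} asks when this can be kept up forever. An instance is a non-decreasing list $A=(a_i)_{i\in[k]}$ of positive integers, the \emph{periods} of the tasks $i\in[k]=\{1,\dots,k\}$. It is \emph{schedulable} if there are pairwise disjoint sets $S_1,\dots,S_k\subseteq\Zset$ of days such that $S_i$ meets every run of $a_i$ consecutive days.

Task $i$ uses at least a fraction $1/a_i$ of the days, so the \emph{density}
\[
 \density(A)=\sum_{i\in[k]}\frac1{a_i}
\]
of a schedulable instance is at most $1$. Kawamura~\cite[Theorem~1]{Kaw26} proved the conjecture of Chan and Chin~\cite{CC93} that density at most $\frac56$ is sufficient. The instances $(2,3,a_3)$ show that this constant is sharp, but they rely on very short periods. To see what happens without short periods, define the \emph{density gap}
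\[
 d(m)=\sup\{1-\density(A): A\text{ is unschedulable and }a_1\ge m\}.
\]
Thus $d(2)=\frac16$. Mishra, Rho and Kleinberg~\cite{MRK25} showed that $d(4)\le0.16$, and the exact value is $\frac3{20}$~\cite{FGOW26}. Kawamura's conjecture~\cite[Conjecture~8]{Kaw26} amounts to $d(m)=(m-1)/(m(m+1))$; it was refuted for $m\ge6$ by Arisan (see \cite[Section~1]{Fet26}). For large $m$, G\k{a}sieniec et al.~\cite{GJK24} proved $d(m)\le3/\sqrt m$. The best bounds so far are due to Fetik~\cite[Theorem~1]{Fet26}:
\begin{equation}\label{eq:known}
 \frac{\log m}{(\log\log\log m)^2}\lesssim m\cdot d(m)\lesssim(\log m)^3,
\end{equation}
where $\lesssim$ denotes inequality up to an absolute constant factor. We improve the exponent in the upper bound:

\begin{theorem}\label{theorem: main}
There is a constant $C$ such that, for every $m\ge3$, every PS instance with all periods $\ge m$ and density at most
\[
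 1-C\cdot\frac{(\log m)^{8/3}\log\log m}{m}
\]
is schedulable.
\end{theorem}

The theorem also holds for non-integer periods, in the sense recalled in Section~\ref{section: operations}.

\subsection*{Further Results}

We expect the true order of $d(m)$ to be $(\log m)/m$, and Theorem~\ref{theorem: main} falls short of this. We do reach that order, with small explicit constants, when the periods are close to each other:

\begin{theorem}\label{theorem: narrow}
Let $m$ and $W$ be positive integers. Every PS instance with integer periods in $[m,m+W]$ and density at most
\[
 1-\frac{\log_2W+2+7W^2/m}{m}
\]
is schedulable.
\end{theorem}

The lower bound in \eqref{eq:known} comes from instances of this kind. For all large $W$ and all $m\ge W$, there is an unschedulable $A$ with periods in $[m,m+W]$ and $m(1-\density(A))\gtrsim\log W/(\log\log\log W)^2$~\cite[Theorem~3]{Fet26}. Hence Theorem~\ref{theorem: narrow} is optimal up to the triple-logarithmic factor for all large $W\le\sqrt m$.

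Theorem~\ref{theorem: main} also applies to \emph{bamboo garden trimming}~\cite{GJK24}, where plant $i$ grows by $h_i$ each day and one plant per day is cut to the ground. Suppose that $\sum_ih_i=1$ and every $h_i\le1/m$. A schedule for the periods $G/h_i$ keeps all heights at most $G+1/m$, and these periods have density $1/G$. So height $1+O((\log m)^{8/3}\log\log m/m)$ is achievable as $m\to\infty$.

\subsection*{Related Work}

The bound $\frac56$ has been extended to real periods~\cite{FGOW26}. Deciding schedulability is NP-hard~\cite{KM26} and indeed PSPACE-complete~\cite{FKM26}, which adds to the interest of sufficient conditions in terms of density.

Kempe, Schulman and Tamuz~\cite{KST18} obtain schedules by giving evenly spaced visits a random phase and then matching visits to days. Fetik's upper bound places visits on a circle and varies their phases, in pairs, to cancel the low Fourier modes of the counting error. Our proof shares this general plan, but uses no result from \cite{Fet26}. His construction runs in deterministic polynomial time, whereas we only prove existence.

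Our saving in the exponent comes from sampling the phases of different tasks in a correlated way (Lemma~\ref{lemma: coupling}). This is a nonlinear relative of vector balancing~\cite{Ban98,BDGL18}. The covariance matrices we use are modelled on those in \cite{Nik13,HSSZ24}, and the product inequality in that lemma is an adaptive version of one in \cite{CDP15}. The first step of Lemma~\ref{lemma: weights} is the reweighting of leverage scores from \cite{CLM15}. The insertion operation behind Theorem~\ref{theorem: narrow} is a counterpart of the erasure of a task in \cite[Section~2.1]{Fet26}.

\subsection*{Organization of the paper}

Section~\ref{section: operations} collects some operations on schedules and uses them to prove Theorem~\ref{theorem: narrow}. Section~\ref{section: main} reduces Theorem~\ref{theorem: main} to a statement about a single round of rounding, which is proved in Section~\ref{section: round}.

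\section{Operations on Schedules}\label{section: operations}

Following \cite{Kaw26}, a task with a real period $a$ must be performed at least $\lfloor r/a\rfloor$ times in any $r$ consecutive days. For this it is enough that consecutive executions are at most $a$ days apart. We use the following facts.

\begin{lemma}[{\cite[Lemmas 4 and 5]{Kaw26}}]\label{lemma: folding}
Increasing periods preserves schedulability. If all periods of $A$ are $\ge\theta/2$, then there is an instance with all periods in $[\theta/2,\theta]$ and density $<\density(A)+1/\theta$ whose schedulability implies that of $A$.
\end{lemma}

Two further operations let us build up periods one binary digit at a time.

\begin{lemma}\label{lemma: operations}
Let $A$ and $B$ be schedulable integer instances. The following are schedulable:
\begin{itemize}
\item the instance consisting of all tasks of $A$ and $B$, with their periods doubled (interleaving);
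\item the instance obtained from $A$ by adding $1$ to every period and adding a new task of period $p+1$, where $p$ is the largest period in $A$ (insertion).
\end{itemize}
\end{lemma}

\begin{proof}
For interleaving, run the two schedules on the even and the odd days. For insertion, insert a day for the new task after every $p$ days. If $a\le p$, then any $a+1$ consecutive days contain at most one inserted day, and hence contain $a$ consecutive days of the old schedule.
\end{proof}

These suffice for Theorem~\ref{theorem: narrow}, which is independent of the later sections.

\begin{proof}[Proof of Theorem~\ref{theorem: narrow}]
Let $\bar a$ be the mean of the $k$ periods. Comparing the arithmetic and harmonic means gives
\begin{equation}\label{eq:mean}
 k\le\bar a\cdot\density(A)\le\bar a-\log_2W-2-7W^2/m .
\end{equation}
If $k\le m$, the tasks can simply take turns. So let $k>m$. Since $\bar a\le m+W$, \eqref{eq:mean} then forces $m>7W$. Let $M=2^K$ with $W\le M<2W$, and let $q=\lfloor m/M\rfloor-2\ge1$. Note that $0<k-Mq<W+3M<7W$.

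Sample the periods $v_l=a_{(l-1)q+1}$ for $l\in[M]$. The mean of $a_1,\dots,a_{Mq}$ is at least $\bar a-7W^2/m$, and it exceeds the mean of the $v_l$ by at most $W/M\le1$. By \eqref{eq:mean}, the mean of the $v_l$ is therefore at least $k+K$.

We now decrease these $M$ numbers while merging them into groups, starting from singletons. Before step $j=1,\dots,K$ there are $\mu=M/2^{j-1}$ groups of size $2^{j-1}$, and the entries of each group are congruent modulo $\mu$. Sort the groups by their residues in $\{0,\dots,\mu-1\}$ and pair the first with the second, the third with the fourth, and so on. In each pair, subtract the difference of the residues from all entries of the group with the larger residue, and unite the two groups. The differences sum to less than $\mu$, so the mean of all $M$ entries drops by less than $1$. Later steps shift whole groups and so preserve the congruences. The final values $b_l$ satisfy $v_l-2M<b_l\le v_l$, and their mean is at least $k$.

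We claim that for each group of size $2^j$ there is a schedulable instance with the following properties, where $\mu=M/2^j$:
\begin{itemize}
\item each task is attached to an entry $b_l$ of the group and has period $\lfloor b_l/\mu\rfloor$;
\item at least $q$ tasks are attached to each entry;
\item the number of tasks is the mean of $\lfloor b_l/\mu\rfloor$ over the group.
\end{itemize}
For $j=0$, let $\lfloor b_l/M\rfloor\ge q$ tasks take turns. For $j\ge1$, the entries of the group are congruent modulo $2\mu$, so $\lfloor b_l/\mu\rfloor=2\lfloor b_l/(2\mu)\rfloor+x$ with a common $x\in\{0,1\}$. Interleave the instances for the two halves of the group. If $x=1$, also apply insertion, and attach the new task to the largest entry. This proves the claim.

For $j=K$ we obtain a schedulable instance with at least $k$ tasks. All of them have period $\le v_M$, and at least $lq$ of them have period $\le v_l$. So for every $i\in[k]$, its $i$th smallest period is at most $a_i$.
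\end{proof}

\section{Proof of the Main Theorem}\label{section: main}

From now on $m$ is a large real number, and
\[
 \delta=(\log m)^{-1/3},\qquad\Lambda=\delta(\log m)^3\log\log m .
\]
We work in continuous time. A \emph{counter} for task $i$ is a non-decreasing function $N_i\colon\Rset\to\Rset$ together with compact intervals $K_l$ ($l\in\Zset$), called \emph{visits}, such that
\begin{itemize}
\item $K_l$ tends to $\pm\infty$ as $l\to\pm\infty$, and $\max K_{l+1}-\min K_l\le a_i$;
\item each open interval $(x,y)$ contains at most $N_i(y)-N_i(x)$ visits.
\end{itemize}

\begin{lemma}\label{lemma: matching}
If the tasks have counters with $|\sum_iN_i(t)-qt|\le E$ for all $t$, where $q\le1$, then $(a_i+2E+4)_{i\in[k]}$ is schedulable.
\end{lemma}

\begin{proof}
Allow each visit to use the days within distance $E+2$ of it. If all days allowed for a visit lie in an integer interval $[x,y]$, then the visit lies in $(x+E,y-E)$. There are at most $y-x$ such visits in total. The allowed sets are finite intervals, so Hall's theorem gives distinct days to all visits. The days of consecutive visits of task $i$ advance by at most $a_i+2E+4$.
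\end{proof}

\begin{lemma}\label{lemma: counters}
There is a constant $C_1$ such that the following holds for large $m$. If an instance consists of pairs of equal periods in $[m,4m]$ and has density $\le1-C_1\Lambda/m$, then it has counters as in Lemma~\ref{lemma: matching} with $E=\Lambda$.
\end{lemma}

This implies Theorem~\ref{theorem: main}. Indeed, take an instance with periods $\ge2m$ and density $\le1-(C_1+3)\Lambda/m$. Apply Lemma~\ref{lemma: folding} with $\theta=4m$, and subtract $2\Lambda+4$ from every period. Add a task of period $4m$ if the number of tasks is odd, and replace each $a_{2i}$ by $a_{2i-1}$. The last step raises the density by at most $1/m$, since the increases telescope, and all the steps together raise it by at most $3\Lambda/m$. Now Lemmas \ref{lemma: counters} and \ref{lemma: matching} apply. For bounded $m$ the theorem is vacuous once $C$ is large.

To prove Lemma~\ref{lemma: counters}, we first represent each task by a linear function, which stands for serving it at a constant fractional rate. In each round we replace a constant fraction of the remaining functions by counters, and compensate for the error by perturbing functions that still remain.

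\subsection*{Planning the Rounds}

Let $\eta\in(0,1)$ be a small constant, to be chosen at the end of Section~\ref{section: round}. The constants implied by $\lesssim$ do not depend on $\eta$, but the meaning of ``large $m$'' may.

Let $P$ be the power of two in $[m^3,2m^3)$, and let $e(x)=\exp(2\pi\sqrt{-1}\,x)$. For a set $B$ of frequencies in $\Zset/P$ we write $\int_BG=P^{-1}\sum_{\xi\in B}G(\xi)$. A trigonometric polynomial of period $P$ is written $g(t)=\int\hat g(\xi)e(\xi t)$, so that $\int_0^P|g|^2\,dt=\int|\hat g|^2$. Put $r_s=m2^{-s}$ and define the \emph{bands}
\[
 B_0=\{\xi\in\Zset/P:r_0|\xi|\le3\},\qquad
 B_s=\{\xi\in\Zset/P:\tfrac13\le r_s|\xi|\le3\}\quad(s\ge1).
\]

The tasks without a counter are kept in \emph{units}, each with a first and a second member. Initially the units are the pairs of equal periods, so there are at most $2m$ of them. When $n$ units remain, put
\[
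 c=\frac{m(\log m)^2\log\log m}{\eta n}.
\]
If $c>m$, we stop. Otherwise we carry out a round of \emph{width} $c$. The widths increase from round to round, and the two periods in a unit will always differ by at most the current width.

Let $\smax$ be the largest integer with $r_\smax\ge c/\log m$. Then $r_\smax\ge3$ and $\smax\lesssim\log m$. For $0\le s\le\smax$ and real $\xi$, put
\[
 L_s=\max\{1,r_s/c\},\qquad T_s=mL_s,\qquad
 \gamma_{i,s}(\xi)=\frac1{1+L_s^2\,|e(\xi a_i)-1|^2}.
\]
Thus $\gamma_{i,s}$ is large at the frequencies that nearly repeat after $a_i$ days. Directly from the definition,
\begin{equation}\label{eq:gamma}
 |(\log\gamma_{i,s})'|\lesssim T_s,\qquad\text{and}\qquad
 \gamma_{i,s}\lesssim\gamma_{j,s}\text{ on }B_s\text{ if }|a_i-a_j|\le2c .
\end{equation}

Sort the units by the periods of their second members, and pair them off consecutively. Discard the at most $3m/c$ pairs in which these two periods differ by more than $c$. From each other pair choose one of the two second members, and let $Q$ be the set of chosen tasks. Then $|Q|\ge n/3$. Given weights $w_j>0$ for $j\in Q$, define
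\[
 \Gamma_s=\sum_{j\in Q}w_j\gamma_{j,s},\qquad
 \ell_{i,s}=T_s\int_{B_s}\frac{\gamma_{i,s}}{\Gamma_s}\quad\text{for every task }i.
\]
Task $j$ will take the share $w_j\gamma_{j,s}/\Gamma_s$ of the error in band $s$. The next lemma ensures that no task takes too much.

\begin{lemma}\label{lemma: weights}
There are weights and a set $J\subseteq Q$ with $|J|\ge|Q|/2$ such that $w_j\ge1$ for $j\in J$ and
\[
 w_j^2\sum_s\ell_{j,s}\lesssim
 \begin{cases}\eta/\log m&\text{for }j\in J,\\ \eta/(\log m)^5&\text{for }j\in Q\setminus J.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\int\cdot\,d\nu$ for $\sum_sT_s\int_{B_s}$ and suppress the index $s$. The total mass is
\[
 |\nu|\lesssim\sum_{s\le\smax}\max\{2^s,m/c\}\lesssim\frac{m\log m}c=\frac{\eta n}{\log m\log\log m}.
\]
Let $\alpha=4|\nu|/|Q|$. Choose $v\in(0,1]^Q$ to maximize $\alpha\sum_j\log v_j-\int\log\Gamma^v\,d\nu$, where $\Gamma^v=\sum_jv_j\gamma_j$. The maximum exists because $\alpha|Q|>|\nu|$ makes the objective tend to $-\infty$ as $\min_jv_j\to0$. Differentiating gives $v_j\int\gamma_j/\Gamma^v\,d\nu\le\alpha$, with equality if $v_j<1$. The left sides sum to $|\nu|$, so $Q'=\{j:v_j=1\}$ has at least $\frac34|Q|$ elements.

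Let $\zeta=(\log m)^{-4}$ and $\alpha'=\alpha\log(1+1/\zeta)$. Choose $J\subseteq Q'$ to maximize
\[
 \alpha'|J|-\int\log\Bigl(\zeta\Gamma^v+\sum_{j\in J}\gamma_j\Bigr)d\nu .
\]
Comparison with $Q'$ gives $\alpha'|Q'\setminus J|\le|\nu|\log(1+1/\zeta)$, so $|J|\ge|Q|/2$. Set $w_j=\zeta v_j+1$ on $J$ and $w_j=\zeta v_j$ elsewhere. For $j\in J$, comparison with $J\setminus\{j\}$ gives $\int\gamma_j/\Gamma\,d\nu\le\alpha'\lesssim\eta/\log m$. For $j\notin J$, the inequality $\Gamma\ge\zeta\Gamma^v$ gives $w_j^2\int\gamma_j/\Gamma\,d\nu\le\zeta\alpha$.
\end{proof}

For each $j\in J$, consider the pair of units from which $j$ was chosen. Its two first members receive counters in this round. Its two second members form a new unit, with $j$ as the first member. All other units stay as they are. Let $I$ be the set of tasks that receive counters. Each has period within $2c$ of that of its $j$, so \eqref{eq:gamma} gives
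\begin{equation}\label{eq:I}
 \sum_{i\in I}\gamma_{i,s}\lesssim\Gamma_s\text{ on }B_s,\qquad
 \sum_s\ell_{i,s}\lesssim\frac1{\log m}\quad(i\in I).
\end{equation}
The number of units drops by at least $n/6$, so there are $O(\log m)$ rounds. A task belongs to $J$ in at most one round, because it is a first member afterwards.

\subsection*{Rates and Perturbations}

The plan above depends only on the periods. Let $c_i$ be the width of the round in which $i\in I$, and let $c_i=m$ for the $O(\eta^{-1}(\log m)^2\log\log m)$ tasks left when we stop. The \emph{rate} $q_i$ is the least multiple of $1/P$ with
\[
 q_ia_i\ge1+C_2\delta c_i/m,
\]
where $C_2$ is a sufficiently large absolute constant. Since $\sum_ic_i\lesssim\eta^{-1}m(\log m)^3\log\log m$, we have $\sum_iq_i\le\density(A)+O(\eta^{-1}\Lambda/m)$. We choose $C_1$ so that $\sum_iq_i\le1$.

Until it receives a counter, task $i$ is represented by $H_i(t)=q_it+V_i(t)$, where initially $V_i=0$. Write $\Delta f(t)=f(t+a_i)-f(t)$, the task being understood. A sum $V=\sum_sV_s$ of finitely many real trigonometric polynomials, where $V_s$ has spectrum in $B_s$, is \emph{$(c,\kappa)$-tame} for task $i$ if
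\begin{itemize}
\item there are $\varepsilon_s\ge0$ with $\sum_s\varepsilon_s^2\le\kappa^2$ such that $|V_s|\le\varepsilon_s2^{-s}$ and $|\Delta V_s|\le\varepsilon_sc/m$;
\item for every interval $\mathcal S$ of indices, $|\sum_{s\in\mathcal S}V_s'|\le\kappa/m$ and $|\sum_{s\in\mathcal S}\Delta V_s|\le\kappa c/m$.
\end{itemize}
Tameness is preserved when $c$ increases, and the parameters $\kappa$ add when functions are added.

\begin{lemma}\label{lemma: round}
Let $\eta$ be small enough. Consider a round of width $c$ in which $V_i$ is $(c,\delta)$-tame for every $i\in I$. There are counters $N_i$ for $i\in I$ and functions $U_j$ for $j\in Q$ such that
\[
 \Bigl|\sum_{i\in I}(N_i-H_i)+\sum_{j\in Q}U_j\Bigr|\lesssim\eta^{-1}\log m\log\log m,
\]
where $U_j$ is $(c,\delta/2)$-tame for $j\in J$ and $(c,\delta/(\log m)^2)$-tame for $j\in Q\setminus J$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma: counters}]
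Apply Lemma~\ref{lemma: round} in each round, and add $U_j$ to $V_j$. A task is in $J$ at most once and in $Q\setminus J$ only $O(\log m)$ times, so the hypothesis of the lemma always holds. A task left at the end has an $(m,\delta)$-tame $V_i$, so $H_i$ is increasing and $\Delta H_i\ge1$. Give it the counter $\lfloor H_i\rfloor$, with the points $H_i^{-1}(l)$ as visits. Adding up the errors, we find that $\sum_iN_i(t)$ differs from $\sum_iq_it$ by $O(\eta^{-1}(\log m)^2\log\log m)$, which is less than $\Lambda$.
\end{proof}

\section{Carrying Out a Round (Proof of Lemma~\ref{lemma: round})}\label{section: round}

We choose each $N_i$ at random with mean $H_i$. The small factor $\delta$ in the tameness of the $U_j$ is obtained by correlating these choices.

\subsection*{Correlated Sampling}

For $i\in I$, let $z_i=(z_{i,0},\dots,z_{i,\smax})$ be a real vector divided into blocks. Let $\mathcal G$ be a finite-dimensional real vector space with Euclidean norms $\|\cdot\|_{(0)},\dots,\|\cdot\|_{(\smax)}$. The point of the following lemma is that the bound in (2) does not grow with $|I|$.

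\begin{lemma}\label{lemma: coupling}
Let $f_{i,u}^g(z_{i,0},\dots,z_{i,u})$ be linear in $g\in\mathcal G$ and have bounded continuous derivatives up to order two. Suppose that its gradient with respect to $z_{i,u}$ always has length at most $\|g\|_{(u)}$. Let $\bar f_{i,u}^g$ be its average over a standard Gaussian $z_{i,u}$. Then there are jointly distributed vectors $Z_i$, each standard Gaussian, such that
\begin{enumerate}
\item $\Exp\exp\sum_iR_i(Z_i)\le\prod_i\bigl(\Exp\exp2R_i(Z_i)\bigr)^{1/2}$ for all bounded continuous $R_i$;
\item $\Xi(g)=\sum_i\sum_u(f_{i,u}^g-\bar f_{i,u}^g)(Z_i)$ satisfies $\Exp\exp\Xi(g)\le\exp\sum_u\|g\|_{(u)}^2$ for all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u=0,\dots,\smax$ in turn, we define $Z_{i,u}=x_i(1)$ for a process $x(\tau)=(x_i(\tau))_{i\in I}$ started at $0$. At time $\tau\in[0,1]$, let $\Psi_i$ be the matrix, in an orthonormal basis for $\|\cdot\|_{(u)}$, of the map
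\[
 g\mapsto\nabla_{x_i}\Exp_z\,f_{i,u}^g\bigl(Z_{i,0},\dots,Z_{i,u-1},x_i+\sqrt{1-\tau}\,z\bigr),
\]
where $z$ is standard Gaussian. Its operator norm is at most $1$. Stack the $\Psi_i$ into a matrix $\Psi$.

Among the positive definite matrices whose diagonal blocks (one for each $i$) are identities, let $\Sigma$ maximize $\log\det\Sigma-\frac12\operatorname{tr}(\Sigma\Psi\Psi^\top)$. The maximizer exists, is unique, and depends smoothly on $\Psi$ by the implicit function theorem. It satisfies $\Sigma^{-1}=D+\frac12\Psi\Psi^\top$ with $D$ block diagonal. A diagonal block of $\Sigma^{-1}$ dominates the inverse of the corresponding block of $\Sigma$. Hence $D_i+\frac12\Psi_i\Psi_i^\top\succeq\mathrm{Id}$, and so $D\succeq\frac12\mathrm{Id}$. It follows that $\Sigma\preceq2(\mathrm{Id}+\Psi\Psi^\top)^{-1}$, whence
\[
 \Sigma\preceq2\,\mathrm{Id},\qquad\Psi^\top\Sigma\Psi\preceq2\,\mathrm{Id}.
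\]
Let $x$ solve $dx=\Sigma^{1/2}d\mathbf W$ for a fresh Brownian motion $\mathbf W$; the coefficient is bounded and Lipschitz in $x$. By L\'evy's characterization, each $x_i$ is a standard Brownian motion in the joint filtration. So each $Z_i$ is standard Gaussian.

By It\^o's formula, $\Xi(g)$ is the final value of a continuous martingale started at $0$. During stage $u$ its quadratic variation grows at rate $g^\top\Psi^\top\Sigma\Psi g\le2\|g\|_{(u)}^2$. This gives (2).

For (1), let $Y_i$ be the conditional expectation of $\exp2R_i(Z_i)$ given the past. It depends only on the history of task $i$, so $dY_i=Y_i\,b_i^\top dx_i$ for some vector $b_i$. With $b=(b_i)_i$, the relative drift of $\prod_iY_i^{1/2}$ is $\frac18b^\top\Sigma b-\frac14|b|^2\le0$. So this product is a supermartingale, which gives (1).
\end{proof}

\subsection*{Random Phases}

In this subsection and the next we fix $i\in I$ and mostly omit it from the notation. For $0\le u\le\smax$, put
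\[
 \bar\ell_u=(\log m)^{-2}+\sum_s2^{-|s-u|/2}\ell_{i,s},
\]
and let $M_u$ be a power of two within a factor $2$ of $\delta^2T_u/\bar\ell_u$. By \eqref{eq:I} we have $\sum_u\bar\ell_u\lesssim1/\log m=\delta^3$. For large $m$ it follows that $100T_u\le M_u\le P/4$.

Fix a smooth $\chi\colon\Rset\to[0,1]$ that equals $1$ on $[-\frac34,\frac34]$ and vanishes outside $(-1,1)$. For $0\le l<P/M_u$, let $\chi_{u,l}$ be the $P$-periodization of $\chi(t/M_u-l)$. Define
\[
 \Phi(t)=\sum_{u=0}^{\smax}\sum_l2^{-u}X_{u,l}\,\chi_{u,l}(t)+\sum_{u=\smax+1}^{\smax+4}2^{-u}X_u,
\]
where the variables $X$ are independent and uniform on $[-\frac12,\frac12]$. We call $u$ the \emph{level} of a variable. For every $t$ and every level $u$, some variable of level $u$ has the constant coefficient $2^{-u}$ throughout $[t-25m,t+25m]$; we call it \emph{flat} at $t$. Since $2^{-u}/M_u\lesssim\bar\ell_uc/(\delta m)^2$, every sub-sum of $\Phi$ satisfies
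\begin{equation}\label{eq:Phi}
 |\Phi^{(p)}|\lesssim\delta c/m^{p+1}\qquad(p=1,2,3).
\end{equation}

For $-1\le u\le\smax$, let $\theta_u$ be $H$ plus the terms of $\Phi$ of level at most $u$, and let
\[
 N^u(t)=\tfrac12+\Exp\bigl(\lfloor H(t)+\Phi(t)\rfloor\bigm|\text{the variables of level}\le u\bigr).
\]
By \eqref{eq:Phi} and tameness, $\theta_u'\in[1/(5m),2/m]$. A flat variable of level $0$ is uniform on an interval of length $1$. Therefore $N^{-1}=H$, and $\theta_u(t)$ is uniform modulo $1$ for $u\ge0$.

For any values of the variables of level $\le\smax$, the function $N_i=N^\smax$ is a counter. Indeed, let $\theta_\smax(t_l)=l$ and $K_l=[t_l-3r_\smax,t_l+3r_\smax]$. The last four terms of $\Phi$ total less than $2^{-\smax-1}$ in absolute value, so $H+\Phi$ crosses the value $l$ inside $K_l$ whatever they are. Also, if $C_2$ is large enough, then $\Delta\theta_\smax\ge1+\delta c/m\ge1+12r_\smax/m$. This gives $t_{l+1}-t_l\le a_i-6r_\smax$, as required.

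For $u\ge0$, let $\tube_u$ be the set of $t\in\Rset/P\Zset$ for which $\theta_u(t)$ or $\theta_u(t+a_i)$ is within $3\cdot2^{-u}$ of an integer. By the above,
\begin{equation}\label{eq:tube}
 |\tube_u\cap K|\lesssim2^{-u}|K|\text{ for intervals }K\text{ with }|K|\ge m,
 \qquad\Pr(t\in\tube_u)\lesssim2^{-u}.
\end{equation}
Let $\tube_{u,l}$ be the part of $\tube_u$ within distance $4m$ of the support of $\chi_{u,l}$.

\subsection*{Testing a Counter}

Write $\langle g,f\rangle=\int_0^Pgf\,dt$. Fix a band $s\le\smax$. For a function $G$ on $B_s$, put
\[
 \|G\|_s^2=4^{-s}T_s\int_{B_s}|G|^2\Gamma_s .
\]
Divide the circle $\Rset/P\Zset$ into \emph{windows} of length between $T_s$ and $2T_s$.

\begin{lemma}\label{lemma: windows}
If $h$ has spectrum in $B_s$ and $|\hat h|\le\gamma_{i,s}^{1/2}|G|$, then
\[
 \sum_{\text{windows }K}\max_K|h|^2\lesssim4^sT_s^{-2}\,\ell_{i,s}\|G\|_s^2 .
\]
\end{lemma}

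\begin{proof}
Divide $B_s$ into intervals $b$ of length comparable to $1/T_s$, and write $h=\sum_bh_b$ accordingly. On a window $K$, any smooth $f$ satisfies $\max_K|f|^2\lesssim T_s^{-1}\int_K|f|^2+T_s\int_K|f'|^2$. Apply this to $h_b(t)e(-\xi_bt)$, where $\xi_b\in b$. Parseval's identity gives
\[
 \sum_K\max_K|h_b|^2\lesssim T_s^{-1}\int_b\gamma_{i,s}|G|^2
 \lesssim\Bigl(\int_b\frac{\gamma_{i,s}}{\Gamma_s}\Bigr)\Bigl(\int_b|G|^2\Gamma_s\Bigr),
\]
since $\gamma_{i,s}/\Gamma_s$ varies by a bounded factor on $b$ by \eqref{eq:gamma}. Take square roots, and sum over $b$ using the triangle and Cauchy--Schwarz inequalities.
\end{proof}

For a function $f$, let $[f]$ denote the function $|f|+L_s|\Delta f|$. Since $L_s\ge1$, we have $[f_1f_2]\le[f_1][f_2]$. Given a real $g$ with spectrum in $B_s$, define $y$ by $\hat y=\gamma_{i,s}\hat g$, and put
\[
 Y=[y]+[r_sy']+[r_s^{-2}\tilde y].
\]
Here $\tilde y$ is the periodic function of mean zero with $\tilde y''=y$, and the last term is omitted if $s=0$. Thus $Y$ is a sum of at most six terms $|h|$ with $|\hat h|\lesssim\gamma_{i,s}^{1/2}|\hat g|$. The definition of $\gamma_{i,s}$ gives $\langle g,f\rangle=\langle y,f\rangle+L_s^2\langle\Delta y,\Delta f\rangle$ for $P$-periodic $f$. Integrating by parts, we get
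\begin{equation}\label{eq:Y}
 |\langle g,f\rangle|\le\langle Y,[f]\rangle,\qquad
 |\langle g,r_sf'\rangle|\le\langle Y,[f]\rangle,\qquad
 |\langle g,f\rangle|\le\langle Y,[r_s^2f'']\rangle,
\end{equation}
the last of these for $s\ge1$.

Take the numbers $\varepsilon_s$ from the tameness of $V=V_i$, and replace each by $\sum_{s'}2^{-|s-s'|/2}\varepsilon_{s'}$. The bounds on $V_s$ and $\Delta V_s$ remain valid, and now
\begin{equation}\label{eq:eps}
 \sum_s\varepsilon_s^2\lesssim\delta^2,\qquad\varepsilon_{s'}\le2^{|s-s'|/2}\varepsilon_s .
\end{equation}

\begin{lemma}\label{lemma: test}
Let $0\le u\le\smax$, and fix any values of the variables of level $\le u$. Put $\beta=2^{u-s}+\varepsilon_s$ if $s>u$, and $\beta=2^{s-u}L_s/L_u$ if $s\le u$. Then
\[
 \Bigl|\Bigl\langle g,\frac{\partial N^u}{\partial X_{u,l}}\Bigr\rangle\Bigr|\lesssim\beta\,2^{u-s}\int_{\tube_{u,l}}Y\,dt .
\]
If $s>u$, then also $|\langle g,N^u-q_it\rangle|\lesssim\beta\,2^{u-s}\int_{\tube_u}Y\,dt$.
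\end{lemma}

\begin{proof}
Let $\sigma=2^{-u}$. Put $V^+=\sum_{s'\ge s}V_{s'}$ if $s>u$, and $V^+=0$ otherwise. Let $F(t,v)$ be the function $N^u(t)$ or $\partial N^u(t)/\partial X_{u,l}$ under consideration, with $H(t)$ replaced by $H(t)-V^+(t)+v$. We have to test $F(t,V^+(t))$.

To bound $F$ near a given time, choose flat variables of levels $u+1,\dots,u+4$ and average over them first. Let $\mathcal A$ be the floor function convolved with the corresponding four uniform densities. Within distance $25m$ of the given time, $F$ is (up to an additive constant) an average of functions
\[
 b(t)\,\mathcal B(\vartheta(t)+v),
\]
where $\vartheta$ is $H-V^+$ plus the remaining terms of $\Phi$. For $N^u$ we have $b=1$ and $\mathcal B=\mathcal A$. For its derivative we have $b=\chi_{u,l}$ and $\mathcal B=\sigma\mathcal A'$. For $p=1,2,3$, and in the second case also for $p=0$, the function $\mathcal B^{(p)}$ has period $1$, is $O(\sigma^{-p})$, and vanishes at distance more than $\sigma$ from $\Zset$. For $0\le x\le1$ we have $|\vartheta+xV^+-\theta_u|\le2\sigma$. So each expression in $F$ that we estimate below is supported in $\tube_u$, and in the second case in $\tube_{u,l}$. Moreover, tameness, \eqref{eq:Phi} and the choice of $q_i$ give
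\begin{equation}\label{eq:step}
 |\Delta(\vartheta+xV^+)-1|\lesssim c/m .
\end{equation}

Suppose that $s\le u$, and let $f=F(\cdot,0)=\partial N^u/\partial X_{u,l}$. Then $|f|\lesssim1$. Also $|\Delta f|\lesssim1/L_u$: this is trivial if $L_u=1$, and otherwise follows from \eqref{eq:step}, $c/m=\sigma/L_u$ and $|\Delta b|\lesssim m/M_u$. So $[f]\lesssim L_s/L_u$, and the first inequality in \eqref{eq:Y} gives the claim.

Now suppose that $s>u$, and put $\omega=2^{u-s}$. Let $W$ be the periodic function of mean zero with $r_sW'=V^+$. We claim that, for $p\le2$,
\begin{gather*}
 [V^+]\lesssim2^{-s},\qquad[W]\lesssim\varepsilon_s2^{-s},\qquad
 [\vartheta']\lesssim\frac1m,\qquad[r_s\vartheta'']\lesssim\frac{\varepsilon_s+2^{-s}}m,\\
 [b^{(p)}]\lesssim m^{-p},\qquad[\mathcal B^{(p)}(\vartheta+xV^+)]\lesssim\sigma^{-p},
\end{gather*}
where the last bound excludes $p=0$ when $\mathcal B=\mathcal A$. If $L_s=1$, only the absolute values need to be bounded; otherwise we use $L_sc/m=2^{-s}$ for the differences. The bounds on $[V^+]$ and $|\vartheta'|$ come directly from tameness and \eqref{eq:Phi}. By the inequalities of Bernstein and Bohr, differentiating a function with spectrum in $B_{s'}$ multiplies its maximum by $O(1/r_{s'})$, and for $s'\ge1$ integrating it multiplies its maximum by $O(r_{s'})$. Apply this to $V_{s'}$ and $\Delta V_{s'}$. Then band $s'$ contributes $O(2^{-|s-s'|}\varepsilon_{s'})$ to each of $2^s[W]$, $mL_s|\Delta\vartheta'|$ and $m[r_s\vartheta'']$, and these contributions sum to $O(\varepsilon_s)$ by \eqref{eq:eps}. The terms of $\Phi$ are covered by \eqref{eq:Phi}. Finally, the bound for $b$ uses $M_u\ge T_s$, and the bound for $\mathcal B$ uses \eqref{eq:step} and $2^{-s}\le\sigma$.

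Write $F_1(t)=\partial_vF(t,0)$. Taylor's formula in $v$ gives
\[
 F(t,V^+)=F(t,0)+r_s(F_1W)'-r_sF_1'W+(V^+)^2\int_0^1(1-x)\,\partial_v^2F(t,xV^+)\,dx .
\]
The claimed bounds and the product rule give
\[
 [r_s^2\partial_t^2F(\cdot,0)]\lesssim\omega^2+\omega\varepsilon_s,\qquad
 [F_1W]\lesssim\omega\varepsilon_s,\qquad[r_sF_1'W]\lesssim\omega^2,
\]
and the bracket of the last Taylor term is $O(\omega^2)$. All of these are $O(\beta\omega)$. Apply the third inequality in \eqref{eq:Y} to the first Taylor term (minus $q_it$ in the case of $N^u$), the second inequality to the second term, and the first inequality to the other two.
\end{proof}

\subsection*{The Rounding Error}

For $i\in I$ and $s\le\smax$, let $u_i(s)$ be the largest $u\ge0$ with $2^{u-s}<\varepsilon_s$, or $-1$ if there is none. Here $\varepsilon_s$ belongs to task $i$, and $u_i(s)<s$ by \eqref{eq:eps}. In band $s$ we use Lemma~\ref{lemma: coupling} to cancel the error made at the levels above $u_i(s)$. The error made at the other levels will be small because $\varepsilon_s$ is.

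Let $\mathcal G$ be the space of tuples $g=(g_s)_{s\le\smax}$, where $g_s$ is real with spectrum in $B_s$. Express each $X_{u,l}$ as $-\frac12$ plus the normal distribution function of a coordinate of $z_{i,u}$; this change of variables has derivative at most $1$. Put
\[
 f_{i,u}^g=\sum_{s:\,u_i(s)<u}\langle g_s,N_i^u-q_it\rangle .
\]
Consider one $s$ in this sum, and let $Y$ belong to $g_s$. The sets $\tube_{u,l}$ have bounded overlap, and each has measure $O(2^{-u}M_u)$. By Cauchy--Schwarz, \eqref{eq:tube} and Lemma~\ref{lemma: windows},
\[
 \sum_l\Bigl(\int_{\tube_{u,l}}Y\Bigr)^2\lesssim2^{-u}M_u\int_{\tube_u}Y^2
 \lesssim4^{s-u}\frac{M_u}{T_s}\,\ell_{i,s}\|\hat g_s\|_s^2 .
\]
If $s\le u$, then $\beta^2T_u/T_s=4^{s-u}L_s/L_u\le2^{s-u}$. If $s>u$, then $\beta\le2\cdot2^{u-s}$ because $u>u_i(s)$, and $T_u/T_s\le2^{s-u}$. In both cases Lemma~\ref{lemma: test} gives
\[
 \sum_l\Bigl\langle g_s,\frac{\partial N_i^u}{\partial X_{u,l}}\Bigr\rangle^2
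 \lesssim2^{-|s-u|}\frac{M_u}{T_u}\,\ell_{i,s}\|\hat g_s\|_s^2 .
\]
Sum the square roots over $s$, and use Cauchy--Schwarz and $\bar\ell_uM_u/T_u\lesssim\delta^2$. This verifies the hypothesis of Lemma~\ref{lemma: coupling} for
\begin{equation}\label{eq:norm}
 \|g\|_{(u)}^2=C_3\,\delta^2\sum_s2^{-|s-u|/2}\|\hat g_s\|_s^2
\end{equation}
with an absolute constant $C_3$. We sample all variables of level $\le\smax$ by that lemma, and let
\[
 \mathcal E=\sum_{i\in I}(N_i-H_i)
\]
be the resulting error, which has period $P$.

Fix a smooth even function $\varphi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\varphi_0(\xi)=\varphi(r_0\xi)$ and $\varphi_s(\xi)=\varphi(r_s\xi)-\varphi(2r_s\xi)$ for $s\ge1$.

\begin{lemma}\label{lemma: error}
Let $j\in Q$, $t_0\in\Rset$ and $\mathcal S\subseteq\{0,\dots,\smax\}$. Let $g\in\mathcal G$ have $g_s=0$ for $s\notin\mathcal S$. For $s\in\mathcal S$, suppose that $\hat g_s(\xi)=e(-\xi t_0)\psi_s(\xi)$, where $\psi_s$ is smooth on $\Rset$, is supported in the support of $\varphi_s$, and satisfies
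\[
 |\psi_s|+|\psi_s'|/T_s\le G_s:=2^sw_j\gamma_{j,s}^{1/2}/\Gamma_s .
\]
Put $\kappa^2=w_j^2\sum_{s\in\mathcal S}\ell_{j,s}$. Then $|\sum_s\langle g_s,\mathcal E\rangle|\lesssim\delta\kappa\sqrt{\log m}$ with probability at least $1-m^{-10}$.
\end{lemma}

\begin{proof}
Note that $\sum_{s\in\mathcal S}\|G_s\|_s^2=\kappa^2$. Averaging $N_i^u$ over level $u$ gives $N_i^{u-1}$, so
\[
 \sum_s\langle g_s,\mathcal E\rangle=\Xi(g)+\sum_{i\in I}(R_i-\Exp R_i),
 \qquad R_i=\sum_{s:\,u_i(s)\ge0}\langle g_s,N_i^{u_i(s)}-q_it\rangle .
\]
By \eqref{eq:norm} and Lemma~\ref{lemma: coupling}(2), $\Exp\exp(x\,\Xi(g))\le\exp O(x^2\delta^2\kappa^2)$ for every real $x$. Markov's inequality gives the required bound for $\Xi(g)$.

For $R_i$ we use the fact that $g_s$ is concentrated near $t_0$. Let $Y_s$ belong to $g_s$ and task $i$, and let $\lambda_s(t)=1+\operatorname{dist}(t,t_0)/T_s$, with distance measured on the circle. Each of the functions $h$ making up $Y_s$ has $\hat h(\xi)=e(-\xi t_0)\psi(\xi)$ with $|\psi|+|\psi'|/T_s\lesssim\gamma_{i,s}^{1/2}G_s$, by \eqref{eq:gamma}. Multiplying $h$ by $(e((t-t_0)/P)-1)P/T_s$ replaces $\psi$ by a difference quotient divided by $T_s$, and keeps the spectrum in $B_s$. Hence $\lambda_sY_s$ is bounded by a sum of at most twelve terms $|h|$ with $|\hat h|\lesssim\gamma_{i,s}^{1/2}G_s$.

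By \eqref{eq:tube}, $\int_{\tube_u}\lambda_s^{-2}\,dt\lesssim2^{-u}T_s$. For $u=u_i(s)$ we have $\beta<2\varepsilon_s$ in Lemma~\ref{lemma: test}. That lemma, \eqref{eq:eps}, and Cauchy--Schwarz in both $s$ and $t$ give
\[
 R_i^2\lesssim\delta^2\sum_{s\in\mathcal S:\,u_i(s)\ge0}4^{-s}T_s\,2^{u_i(s)}\int_{\tube_{u_i(s)}}(\lambda_sY_s)^2\,dt .
\]
We use this in two ways. The first half of \eqref{eq:tube}, Lemma~\ref{lemma: windows} and \eqref{eq:I} show that always
\[
 R_i^2\lesssim\delta^2\sum_{s\in\mathcal S}\ell_{i,s}\|G_s\|_s^2\lesssim\delta^2\kappa^2/\log m .
\]
The second half of \eqref{eq:tube}, Parseval's identity and \eqref{eq:I} show that
\[
 \sum_{i\in I}\Exp R_i^2\lesssim\delta^2\sum_{s\in\mathcal S}4^{-s}T_s\int_{B_s}G_s^2\sum_{i\in I}\gamma_{i,s}\lesssim\delta^2\kappa^2 .
\]
Let $x$ be a small constant times $\pm\sqrt{\log m}/(\delta\kappa)$, so that $|2x(R_i-\Exp R_i)|\le1$. Since $\exp v\le1+v+v^2$ for $|v|\le1$, Lemma~\ref{lemma: coupling}(1) gives $\Exp\exp\bigl(x\sum_i(R_i-\Exp R_i)\bigr)\le\exp O(\log m)$. Markov's inequality finishes the proof.
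\end{proof}

\subsection*{Passing the Error On}

For $j\in Q$ and $s\le\smax$, let $U_{j,s}$ be obtained from $\mathcal E$ by the Fourier multiplier
\[
 -\varphi_s\,w_j\gamma_{j,s}/\Gamma_s,
\]
and let $U_j=\sum_sU_{j,s}$. Each of the three quantities
\[
 2^sU_{j,s}(t_0),\qquad\frac mc\,\Delta U_{j,s}(t_0),\qquad m\,U_{j,s}'(t_0)
\]
equals $\langle g_s,\mathcal E\rangle$ for a $g_s$ that satisfies the hypothesis of Lemma~\ref{lemma: error} up to a constant factor. This follows from \eqref{eq:gamma} together with $m/c\le2^sL_s$, the bound $L_s|e(\xi a_j)-1|\gamma_{j,s}\le\gamma_{j,s}^{1/2}$, and $m|\xi|\le2^{s+1}$ on the support of $\varphi_s$.

Apply Lemma~\ref{lemma: error} to the sums of these quantities over $s\in\mathcal S$, for all $j\in Q$, all intervals $\mathcal S$ (including singletons), and all $t_0\in\frac1{100}\Zset\cap[0,P)$. There are fewer than $m^5$ cases, so some outcome satisfies all the bounds. Fix it. The functions involved have frequencies at most $1$, so Bernstein's inequality extends the bounds to all real $t_0$ at the cost of a factor $2$. Thus $U_j$ is $(c,\kappa_j)$-tame with
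\[
 \kappa_j\lesssim\delta\Bigl(w_j^2\log m\sum_s\ell_{j,s}\Bigr)^{1/2}\lesssim
 \begin{cases}\delta\sqrt\eta&\text{for }j\in J,\\ \delta\sqrt\eta/(\log m)^2&\text{for }j\in Q\setminus J,\end{cases}
\]
by Lemma~\ref{lemma: weights}. The implied constant does not depend on $\eta$, so a small enough $\eta$ gives the tameness asserted in Lemma~\ref{lemma: round}.

It remains to bound $R=\mathcal E+\sum_jU_j$. The multipliers sum to $-\varphi(r_\smax\xi)$, so $R$ has no frequencies in $[-1/r_\smax,1/r_\smax]$. Hence $R*\phi=0$, where $\phi$ is the probability density proportional to $t^{-4}\sin^4(\pi t/(2r_\smax))$. The counters are non-decreasing, and the $H_i$ and $U_j$ have derivatives $O(1/m)$, so $R'+\rho\ge0$ for some constant $0<\rho\lesssim n/m$. Since $(R'+\rho)*\phi=\rho$, the integral of $R'+\rho$ over any interval of length $r_\smax$ is $O(\rho r_\smax)$. It follows that $|R(t)-R(t-x)|\lesssim\rho(r_\smax+|x|)$. Averaging over $x$ with density $\phi$ gives
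\[
 |R(t)|\lesssim\frac{n\,r_\smax}m\lesssim\eta^{-1}\log m\log\log m .
\]
This completes the proof of Lemma~\ref{lemma: round}, and hence of Theorem~\ref{theorem: main}.

\section{Conclusion}

The exponent of the logarithm in $m\cdot d(m)$ is now known to lie between $1$ and $\frac83$. In our proof, one factor $\log m$ counts the rounds and another counts the bands. The remaining $(\log m)^{2/3}$ balances the time needed to vary the phases against the time needed to absorb the error that is left. An exponent below $2$ would seem to require sharing costs between rounds or between bands.

By Theorem~\ref{theorem: narrow}, instances with periods in $[m,m+\sqrt m]$, which already yield the lower bound in \eqref{eq:known}, cannot raise it above $\log m$. We believe that no other instances can either, and that the triple logarithm in \eqref{eq:known} can be removed. We have proved neither statement:

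\begin{conjecture}
$d(m)=\Theta((\log m)/m)$.
\end{conjecture}

\end{document}
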